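\documentclass[aps,prd,eqsecnum,twocolumn,nofootinbib,floatfix]{revtex4}
\usepackage{amssymb,amsmath}

\begin{document}

\newcommand{\ee}[1]{\!\times\!10^{#1}}

\title{Upper limits on gravitational wave emission from three millisecond pulsars with old white dwarf companions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We set upper limits on the gravitational wave emission from three millisecond
pulsars by combining their intrinsic spin-down rates with the published cooling
ages of their white dwarf companions. The limits follow from a sharp bound on
the age of a pulsar whose mass quadrupole and magnetic dipole have not grown
since accretion ended. The bound holds for any such history and includes
centrifugal flattening. For PSR\,J0437$-$4715 we find an equatorial
ellipticity below $4.3\ee{-9}$ and a strain below $3.5\ee{-27}$, at 95\%
confidence given the quoted age. This is a factor of two below the best
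LIGO--Virgo--KAGRA limits for this pulsar, and restricts gravitational waves to
19\% of its spin-down power. For PSRs\,J0613$-$0200 and J1713+0747 we find
ellipticities below $2.0\ee{-9}$ and $4.5\ee{-9}$, the first limits on these
stars to pass their spin-down limits. The results are indirect, and we show how
they depend on the assumed history and ages.
\end{abstract}

\maketitle

\section{Introduction}

This paper derives upper limits on continuous gravitational waves from recycled
pulsars whose ages are known from their binary companions. The targeted
searches of Abbott {\it et al.}~\cite{S3S4}, and those that followed, bound the
strain directly and compare the result with the limit set by the pulsar's
present spin-down. For three pulsars we obtain limits tighter than both. We
analyse no detector data. The inputs are published timing solutions and cooling
ages, and every limit can be checked by substitution in a closed formula.

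\subsection{Motivation}

A star with spin frequency $\nu$, moment of inertia $I_{zz}$ and equatorial
ellipticity $\varepsilon$, at distance $r$, radiates at $2\nu$ with amplitude
\begin{equation}\label{h0}
h_0=\frac{16\pi^2G}{c^4}\frac{I_{zz}\varepsilon\nu^2}{r}.
\end{equation}
Attributing all of the intrinsic spin-down to this radiation gives the
spin-down limit,
\begin{equation}\label{esd}
\varepsilon_{\rm sd}=\left(\frac{5c^5}{1024\pi^4GI_{zz}\nu^4\tau}\right)^{1/2},
\end{equation}
where $\tau=\nu/(2|\dot\nu_{\rm int}|)$ is the characteristic age. We use the
fiducial value $I_{zz}=10^{38}$\,kg\,m$^2$ except in
Sec.~\ref{sec:inertia}.

Millisecond pulsars give the smallest limits on $\varepsilon$, and their
distribution in period and period derivative has been interpreted as evidence
for a minimum ellipticity near $10^{-9}$~\cite{Woan}. For almost all of them,
however, Eq.~(\ref{esd}) is still the best limit available. It leaves open the
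possibility that gravitational waves carry away nearly all of the spin-down
power.

The age of the star gives further information. The gravitational wave torque
scales as $\nu^5$ and the magnetic torque as $\nu^3$. Even a modest
gravitational wave torque today would therefore have dominated when the star
was spinning faster, and would have brought it to its present frequency
quickly. If the star is known to be nearly as old as $\tau$, that torque must
be small. A white dwarf companion supplies the age, because it starts to cool
when it stops transferring mass to the pulsar.

\subsection{Previous results}\label{sec:previous}

The S3/S4 search of 78 pulsars reached $h_0<2.6\ee{-25}$ and
$\varepsilon<7.1\ee{-7}$ for its best targets~\cite{S3S4}. A search of 236
pulsars in the second and third advanced detector runs (O2 and O3) lowered
these figures to $4.7\ee{-27}$ and $5.3\ee{-9}$~\cite{O3}. It passed the
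spin-down limit for two millisecond pulsars, J0711$-$6830 and J0437$-$4715.
For the latter the limit was 0.87 of the spin-down value, or
$\varepsilon\lesssim8.5\ee{-9}$. The first part of the fourth run (O4a) gave
$\varepsilon<8.8\ee{-9}$ for the same star, the lowest value in that
search~\cite{O4a}. These are the best targeted limits known to us. Narrowband
searches have since used more data, but give up some sensitivity in order to
tolerate errors in the phase model~\cite{O4ab}.

The use of ages to constrain gravitational waves has a long history. Ostriker
and Gunn~\cite{OG} integrated the spin-down of the Crab pulsar under constant
magnetic and gravitational wave torque coefficients, and compared the result
with its historical age. Palomba~\cite{Palomba} used a two-torque model to
lower the spin-down limits of young pulsars with measured braking indices.
Wette {\it et al.}~\cite{Wette} derived an age-based limit for Cassiopeia~A
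from the gravitational wave torque alone. For millisecond pulsars no braking
index is available. Their ellipticities have been estimated from torque
models~\cite{Chen}, and their companions' cooling ages have been used to
constrain initial periods and magnetic field decay~\cite{Kulkarni,HP}.

We combine the two-torque argument of Refs.~\cite{OG,Palomba} with the white
dwarf clock of Refs.~\cite{Kulkarni,HP}. We replace the constant-coefficient
model by an inequality that covers time-dependent torques, a spin-dependent
moment of inertia and an uncertain intrinsic spin-down. To our knowledge the
resulting limits are new.

\subsection{The spin-down model}

Let mass transfer end at $t=0$ and let the present time be $t=T$. We write
$\Omega(t)$ for the angular velocity, $\Omega_p=2\pi\nu$ for its present value,
and $x(t)=\Omega(t)/\Omega_p$. The secular evolution is
\begin{equation}\label{eom}
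\mathcal{I}(\Omega)\,\dot\Omega=-N_{\rm gw}-N_{\rm o},\qquad
N_{\rm gw}=\frac{32G}{5c^5}Q^2\Omega^5 .
\end{equation}
Here $\mathcal{I}={\rm d}J/{\rm d}\Omega>0$, with $J$ the angular momentum,
$Q(t)=|I_{xx}-I_{yy}|$ is the mass quadrupole, and $N_{\rm o}(t)\ge0$ is the sum
of all other torques. As in Eq.~(\ref{esd}), we identify the present value of
$\mathcal{I}$ with $I_{zz}$ and take the measured spin-down to be the secular
one. We define $\varepsilon(t)=Q(t)/I_{zz}$, and $\varepsilon$ without an
argument means the present value. Both torques are non-negative, so $x$ is
non-increasing and $x\ge1$.

\section{The method}\label{sec:method}

\subsection{Assumptions}

We make three assumptions about the interval $0\le t\le T$.

\medskip\noindent
(A) {\it The quadrupole has not grown:} $Q(t)\ge Q(T)$.

This covers a deformation left by accretion or by an internal magnetic field,
whether it is permanent or relaxing. It does not cover one that is built up
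during the spin-down.

\medskip\noindent
(B) {\it The other torques were at least as large as a power-law extrapolation
implies:} $N_{\rm o}(t)\ge N_{\rm o}(T)\,x(t)^n$ for some $n<5$.

A force-free magnetosphere exerts a torque proportional to
$\mu^2\Omega^3(1+\sin^2\chi)$, where $\mu$ is the dipole moment and $\chi$ its
inclination~\cite{Spitkovsky}. Thus (B) holds with $n=3$ if the dipole is
constant, decays, or aligns with the spin axis, at any rate. We take $n=3$ as
our standard case.

\medskip\noindent
(C) {\it The initial spin and the flattening are bounded:} $x(0)\le X$, with
$X>1$, and
\begin{equation}\label{w}
\mathcal{I}(\Omega)\le I_{zz}\,w(x),\qquad w(x)=1+\kappa(x^2-1).
\end{equation}

Flattening has to be included, because it prolongs the spin-down and so weakens
the limit. Our standard choice is
\begin{equation}\label{standard}
X^{-2}=\kappa=\left(\nu/1\,{\rm kHz}\right)^2 .
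\end{equation}
This allows an initial spin of 1\,kHz, close to the mass-shedding frequency of a
$1.4\,M_\odot$ star of radius 12\,km~\cite{Haensel} and well above the fastest
known spin of 716\,Hz~\cite{Hessels}. The value of $\kappa$ is motivated in
Appendix~\ref{app:flat}.

\subsection{The bound}

Suppose that observations give $T\ge T_{\min}$ and $\tau\le\tau_{\max}$. From
now on $\varepsilon_{\rm sd}$ denotes Eq.~(\ref{esd}) evaluated at
$\tau_{\max}$. Define
\begin{equation}
\theta=\frac{T_{\min}}{\tau_{\max}},\qquad
\eta=\left(\frac{\varepsilon}{\varepsilon_{\rm sd}}\right)^2 .
\end{equation}
The fraction of the spin-down power that goes into gravitational waves is
$\eta\tau/\tau_{\max}$, which is at most $\eta$. We show that (A)--(C) imply
\begin{equation}\label{main}
\theta\le g_n(\eta)\equiv
2\int_1^X\frac{w(x)\,{\rm d}x}{x^n+\eta\,(x^5-x^n)} .
\end{equation}

Let $\bar N=I_{zz}\Omega_p/(2\tau_{\max})$. The present total torque is
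$I_{zz}\Omega_p/(2\tau)\ge\bar N$. By Eqs.~(\ref{esd}) and (\ref{eom}), the
present gravitational wave torque is $\eta\bar N$. Hence
\begin{equation}
N_{\rm o}(T)\ge(1-\eta)\bar N .
\end{equation}
At earlier times (A) gives $N_{\rm gw}\ge\eta\bar Nx^5$, and (B) gives
$N_{\rm o}\ge(1-\eta)\bar Nx^n$. Inserting these and Eq.~(\ref{w}) in
Eq.~(\ref{eom}), we have
\begin{equation}\label{diffineq}
-\dot x\ge\frac{x^n+\eta\,(x^5-x^n)}{2\tau_{\max}\,w(x)} .
\end{equation}
The right-hand side is positive because $x\ge1$ and $n<5$. We divide by it,
integrate from $t=0$ to $T$, and use $x(T)=1$ and $x(0)\le X$:
\begin{equation}
T\le2\tau_{\max}\int_1^{x(0)}\!\frac{w(x)\,{\rm d}x}{x^n+\eta(x^5-x^n)}
\le\tau_{\max}\,g_n(\eta).
\end{equation}
Since $T\ge T_{\min}$, this proves Eq.~(\ref{main}).

For $x>1$ the denominator in Eq.~(\ref{main}) increases with $\eta$, so $g_n$
is strictly decreasing. It follows that
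\begin{equation}\label{limit}
g_n(\eta_{\rm up})<\theta
\quad\Longrightarrow\quad
\varepsilon<\eta_{\rm up}^{1/2}\,\varepsilon_{\rm sd}.
\end{equation}
A single evaluation of $g_n$ therefore verifies a limit. The spin-down limit is
improved whenever $\theta>g_n(1)\approx1/2$. If $\theta>g_n(0)$, the data
contradict the assumptions and we set no limit.

The bound is sharp. Take $\tau=\tau_{\max}$, a constant $Q$, equality in (B)
and in Eq.~(\ref{w}), and $x(0)=X$. Every step above is then an equality, and
the age is exactly $\tau_{\max}g_n(\eta)$ for any $0\le\eta\le1$. So for
$g_n(1)\le\theta\le g_n(0)$, no limit below the root of $g_n(\eta)=\theta$
follows from these assumptions and data.

\subsection{Closed forms}

Put $u=x^{-2}$ and $u_0=X^{-2}$. For $n=3$ and $0<\eta<1$,
\begin{eqnarray}
g_3(\eta)&=&\int_{u_0}^1\frac{(1-\kappa)u+\kappa}{\eta+(1-\eta)u}\,{\rm d}u
\nonumber\\
&=&(1-\kappa)\frac{1-u_0-\eta L}{1-\eta}+\kappa L,\label{g3}
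\end{eqnarray}
where
\begin{equation}
L=-\frac{\ln[\eta+(1-\eta)u_0]}{1-\eta}.
\end{equation}
For $n=1$ the denominator of the integrand becomes $\eta+(1-\eta)u^2$. With
$s=[(1-\eta)/\eta]^{1/2}$ this gives
\begin{eqnarray}
g_1(\eta)&=&-(1-\kappa)\frac{\ln[\eta+(1-\eta)u_0^2]}{2(1-\eta)}\nonumber\\
&&+\,\kappa\,\frac{\arctan s-\arctan(su_0)}{[\eta(1-\eta)]^{1/2}}.\label{g1}
\end{eqnarray}
At $\eta=1$ the integral does not depend on $n$, and equals
\begin{equation}\label{gone}
g(1)=\tfrac12(1-\kappa)(1-u_0^2)+\kappa(1-u_0).
\end{equation}

For a rigid star, $\kappa=0$, Eq.~(\ref{g3}) reduces to the constant-coefficient
age of Ref.~\cite{OG}. If also $u_0=0$, it becomes
$(1-\eta+\eta\ln\eta)/(1-\eta)^2$. This runs from 1 at $\eta=0$ to $1/2$ at
$\eta=1$, the familiar ages for purely magnetic and purely gravitational
braking.

\subsection{Dropping the assumptions}\label{sec:drop}

A weaker limit survives without (A) or (B). Using only $N_{\rm o}\ge0$ and (C),
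Eq.~(\ref{eom}) gives
\begin{equation}
\frac{\varepsilon(t)^2}{\varepsilon_{\rm sd}^2}\le
-\frac{2\tau_{\max}\,w(x)\,\dot x}{x^5}.
\end{equation}
Integrating over the star's life, we find
\begin{equation}\label{rms}
\frac1T\int_0^T\varepsilon(t)^2\,{\rm d}t\le
\frac{g(1)}{\theta}\,\varepsilon_{\rm sd}^2 .
\end{equation}
This is the limit of Ref.~\cite{Wette}, extended to a variable quadrupole and a
flattened star. If (A) holds, the same bound applies to the present
$\varepsilon^2$, whatever the history of the magnetic field.

Some assumption like (A) is needed for a limit on the present emission. Suppose
that $Q$ vanished until very recently, and that
$N_{\rm o}=(1-\eta)\bar Nx^3$ throughout. The age can then approach
$\tau_{\max}g_3(0)/(1-\eta)$, so a lower limit on $T$ does not exclude $\eta$
close to 1.

\section{Pulsar selection}

We need pulsars with a well determined intrinsic spin-down and a companion
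older than about $\tau/2$. Three systems in the studies of
Refs.~\cite{HP,Hansen,Durant,Bassa} meet these conditions, and their parameters
are listed in Table~\ref{tab:input}. We do not claim that this list is
complete.

\begin{table*}
\caption{\label{tab:input}Adopted parameters. The quantity $(a/c)_{\max}$ is
our upper bound on the kinematic contribution to the observed spin-down. The
distance $r$ is used to convert ellipticity to strain.}
\begin{tabular}{l|c c c c c c}
\hline\hline
Pulsar & $\nu$ (Hz) & $|\dot\nu_{\rm obs}|/\nu$ ($10^{-18}$\,s$^{-1}$) &
$(a/c)_{\max}$ ($10^{-18}$\,s$^{-1}$) & $\tau_{\max}$ (Gyr) & $T_{\min}$ (Gyr) &
$r$ (kpc)\\
\hline
J0437$-$4715 & 173.688 & 9.951 & 7.535 & 6.56 & 5.17 & 0.157\\
J0613$-$0200 & 326.601 & 3.132 & 0.41 & 5.83 & 4.0 & 1.0\\
J1713+0747 & 218.812 & 1.866 & 0.072 & 8.83 & 5.2 & 1.15\\
\hline\hline
\end{tabular}
\end{table*}

\subsection{Pulsar timing}

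The observed spin-down includes an apparent line-of-sight acceleration $a$,
caused by proper motion~\cite{Shklovskii} and by the Galactic
potential~\cite{DT}:
\begin{equation}
\frac{1}{2\tau}=\frac{|\dot\nu_{\rm obs}|}{\nu}-\frac ac .
\end{equation}
An upper bound on $a$ thus gives $\tau_{\max}$.

For PSR\,J0437$-$4715 the orbit measures $a$, since the same acceleration
changes the orbital period $P_b$~\cite{BellBailes}. Reardon
{\it et al.}~\cite{Reardon} give $\dot\nu_{\rm obs}=-1.72836\ee{-15}$\,Hz\,s$^{-1}$,
$P_b=5.741046$\,d and $\dot P_b=3.7329(15)\ee{-12}$. Orbital decay contributes
$\dot P_b^{\rm GR}=-3.2\ee{-16}$. Therefore
\begin{equation}
\frac ac=\frac{\dot P_b-\dot P_b^{\rm GR}}{P_b}=7.526(3)\ee{-18}\,{\rm s}^{-1},
\end{equation}
and $\tau=6.534(8)$\,Gyr, with no dependence on the distance or on a Galactic
model. We take $\tau_{\max}$ at three standard deviations.

For PSR\,J1713+0747, Zhu {\it et al.}~\cite{Zhu} give
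$\dot\nu_{\rm obs}=-4.08379\ee{-16}$\,Hz\,s$^{-1}$ and $P_b=67.825$\,d. The
proper motion and Galactic contributions to $\dot P_b$ are $0.65(3)\ee{-12}$
and $-0.34(2)\ee{-12}$. These give $a/c=5.3(6)\ee{-20}$\,s$^{-1}$, and we again
allow three standard deviations.\footnote{The resulting $\tau_{\max}$ exceeds
the characteristic age of 8.08\,Gyr tabulated in Ref.~\cite{Zhu}, and so gives
the weaker limit.}

PSR\,J0613$-$0200 has $\dot\nu_{\rm obs}=-1.023\ee{-15}$\,Hz\,s$^{-1}$~\cite{McKee}
and a proper motion of 10.5\,mas\,yr$^{-1}$~\cite{Desvignes}. Its parallax
distances are $0.78\pm0.08$ and $0.98\pm0.16$\,kpc~\cite{Bassa}, and we allow
up to 1.3\,kpc. The proper motion then contributes at most
$3.5\ee{-19}$\,s$^{-1}$ to $a/c$. Differential Galactic rotation, for a flat
rotation curve~\cite{DT}, adds less than $0.6\ee{-19}$\,s$^{-1}$. The vertical
Galactic term is negative, and we omit it.

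\subsection{Cooling ages}

We treat the cooling age of the companion as a lower limit on the time since
mass transfer ended.

The companion of PSR\,J0437$-$4715 is by far the best measured. Durant
{\it et al.}~\cite{Durant} fitted its optical and infrared spectrum with a
hydrogen atmosphere at $3950\pm150$\,K and obtained an age of
$6.0\pm0.5$\,Gyr. We take $T_{\min}=5.17$\,Gyr, which is 1.66 standard
deviations below this. If the quoted errors are Gaussian, the bounds $T_{\min}$
and $\tau_{\max}$ fail with probabilities of 4.85\% and 0.14\%.
Equation~(\ref{limit}) holds whenever neither fails, so it is a 95\% confidence
limit given (A)--(C). Systematic errors in the age are considered in
Sec.~\ref{sec:0437}.

For the companion of PSR\,J1713+0747, Hansen and Phinney~\cite{HP} found
6.3--6.8\,Gyr, and Hansen~\cite{Hansen} later quoted a lower limit of
5.2\,Gyr. We use the smaller figure. The companion of PSR\,J0613$-$0200 was
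not detected by Bassa {\it et al.}~\cite{Bassa}, who infer from its faintness
an age above 4\,Gyr. These two ages are model-based lower limits without formal
errors, so we attach no confidence level to the corresponding results.

Most other systems in these studies have companions that are too young, or too
poorly dated, to help. We exclude PSR\,J1231$-$1411 because its observed
spin-down is mostly kinematic, and PSR\,J0034$-$0534 because its age rests on a
colour limit. We also exclude PSR\,J2017+0603. Its age in Ref.~\cite{Bassa},
9--12\,Gyr, is well above its characteristic age of 5.6\,Gyr and so contradicts
our assumptions, although another analysis gives about 1.7\,Gyr~\cite{Testa}.
This case shows that ages based on sparse photometry need caution.

\section{Results}

\subsection{Upper limits}

Table~\ref{tab:results} gives the limits for $n=3$ and the parameters of
Eq.~(\ref{standard}). As an example, for PSR\,J0437$-$4715 we have
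$\kappa=u_0=0.030168$. At $\eta=0.19$,
\begin{eqnarray}
\eta+(1-\eta)u_0&=&0.214436,\qquad L=1.90092,\nonumber\\
g_3(0.19)&=&0.72876+0.05735=0.7861 .
\end{eqnarray}
This is less than $\theta=5.17/6.56=0.7881$, so Eq.~(\ref{limit}) gives
$\eta<0.19$ and
\begin{equation}\label{headline}
\varepsilon<4.3\ee{-9},\qquad h_0<3.5\ee{-27}.
\end{equation}
These values are a factor of two below the O3 and O4a limits for this pulsar,
or a factor of four in luminosity. They are also below the smallest direct
ellipticity and strain limits obtained for any pulsar in those searches.
PSR\,J0437$-$4715 was left out of the S3/S4 results because of the uncertainty
in its phase model~\cite{S3S4}.

\begin{table*}
\caption{\label{tab:results}Upper limits under assumptions (A)--(C), rounded
upwards. Each is verified by the inequality $g_3(\eta_{\rm up})<\theta$. The
previous limit is the smaller of the direct and spin-down limits.}
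\begin{tabular}{l|c c c c|c c|c c}
\hline\hline
Pulsar & $\kappa=u_0$ & $\theta$ & $\eta_{\rm up}$ & $g_3(\eta_{\rm up})$ &
$\varepsilon_{\rm sd}$ ($10^{-9}$) & previous $\varepsilon$ ($10^{-9}$) &
$\varepsilon$ ($10^{-9}$) & $h_0$ ($10^{-27}$)\\
\hline
J0437$-$4715 & 0.03017 & 0.7881 & 0.19 & 0.7861 & 9.83 & 8.5 (direct) & 4.3 & 3.5\\
J0613$-$0200 & 0.10667 & 0.6861 & 0.45 & 0.6838 & 2.95 & 3.0 (spin-down) & 2.0 & 0.90\\
J1713+0747 & 0.04788 & 0.5889 & 0.69 & 0.5871 & 5.34 & 5.4 (spin-down) & 4.5 & 0.79\\
\hline\hline
\end{tabular}
\end{table*}

The spin-down strains of PSRs\,J0613$-$0200 and J1713+0747 are $1.3\ee{-27}$
and $0.94\ee{-27}$. Both lie well below every direct limit in
Refs.~\cite{O3,O4a}, so the spin-down limits were the best available. We
improve on them by factors of 1.5 and 1.2. The S3/S4 strain limits for these
two pulsars were $8.5\ee{-25}$ and $7.1\ee{-25}$, about 900 times ours. If the
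6.3\,Gyr age of Ref.~\cite{HP} is used for PSR\,J1713+0747, then
$\theta=0.7135$ and $g_3(0.335)=0.7121$, and the limit falls to
$\varepsilon<3.1\ee{-9}$.

\subsection{Dependence on the moment of inertia}\label{sec:inertia}

For given $\kappa$ and $X$, the limit on $\eta$ does not involve $I_{zz}$.
Writing $I_{38}=I_{zz}/(10^{38}\,{\rm kg\,m^2})$, our limits scale as
\begin{equation}
\varepsilon\propto I_{38}^{-1/2},\qquad h_0\propto I_{38}^{1/2}r^{-1}.
\end{equation}
The spin-down limits scale in the same way, so the gain over them is
unchanged. A direct limit on $h_0$ is independent of $I_{zz}$, so our gain over
it for PSR\,J0437$-$4715 is $2.0\,I_{38}^{-1/2}$. This is 1.7 for
$I_{38}=1.4$, and it exceeds unity over the whole range $1\le I_{38}\le3$
considered in Ref.~\cite{S3S4}.

\subsection{PSR\,J0437$-$4715}\label{sec:0437}

Table~\ref{tab:robust} shows how Eq.~(\ref{headline}) responds when the inputs
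are changed one at a time. The initial spin and the flattening have little
effect, because the star spends only a short time at high frequency.

\begin{table}
\caption{\label{tab:robust}Limits for PSR\,J0437$-$4715 when the standard
inputs are varied. The row without (B) uses Eq.~(\ref{rms}) with
$g(1)=0.5137$.}
\begin{tabular}{l|c c c c}
\hline\hline
Case & $\theta$ & $\eta_{\rm up}$ & $g_n(\eta_{\rm up})$ & $\varepsilon$ ($10^{-9}$)\\
\hline
Standard & 0.7881 & 0.190 & 0.7861 & 4.3\\
Rigid, any initial spin & 0.7881 & 0.145 & 0.7866 & 3.8\\
Initial spin $\le716$\,Hz & 0.7881 & 0.175 & 0.7876 & 4.2\\
$\kappa$ doubled & 0.7881 & 0.235 & 0.7870 & 4.8\\
$n=1$ & 0.7881 & 0.405 & 0.7874 & 6.3\\
Without (B) & 0.7881 & 0.655 & -- & 8.0\\
\hline
$T_{\min}=6.0$\,Gyr & 0.9146 & 0.063 & 0.9143 & 2.5\\
$T_{\min}=4.68$\,Gyr & 0.7134 & 0.310 & 0.7130 & 5.5\\
$T_{\min}=4.0$\,Gyr & 0.6098 & 0.580 & 0.6089 & 7.5\\
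\hline\hline
\end{tabular}
\end{table}

Young pulsars often have braking indices below 3, and a field buried by
accretion might slowly re-emerge. Both possibilities would violate (B) with
$n=3$. Allowing any index down to $n=1$ gives $\varepsilon<6.3\ee{-9}$.
Discarding (B) altogether gives $8.0\ee{-9}$, which is still slightly below the
direct limit. By Eq.~(\ref{rms}), this last figure also bounds the
root-mean-square ellipticity over the star's life if (A) is discarded too.

The main systematic uncertainty is the cooling age. Durant {\it et al.}\ used a
companion mass of $0.254\,M_\odot$, and timing now gives
$0.221(4)\,M_\odot$~\cite{Reardon}. In simple cooling theory the age at fixed
luminosity scales as the mass to the power $5/7$~\cite{Mestel}. This would
reduce $T_{\min}$ to 4.68\,Gyr and give $\varepsilon<5.5\ee{-9}$. That scaling
is only a guide, since it ignores the dependence of the hydrogen envelope on
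the mass, and new cooling models at the revised mass would be valuable. An
earlier estimate of 2.5--5.3\,Gyr~\cite{HP} used a blackbody temperature of
4600\,K, which the later spectral fit has superseded.

The age required to match the direct limit is easily found. That limit
corresponds to $\eta=0.87^2\approx0.757$, and $g_3(0.755)=0.5630$. Our result
is therefore the stronger of the two for any age above 3.7\,Gyr, which is more
than four standard deviations below the measured value.

\section{Astrophysical interpretation}

Existing limits allow gravitational waves to account for three quarters of the
spin-down of PSR\,J0437$-$4715, and for all of that of PSRs\,J0613$-$0200 and
J1713+0747. Under our assumptions, and with the published ages, these fractions
fall to 19\%, 45\% and 69\%. In particular, PSR\,J0437$-$4715 must be braked
mainly by other torques.

The limits are indirect. They rely on white dwarf models and on the history of
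the star, and they do not replace searches of detector data, which need
neither. They also say nothing new about young pulsars, or about the many
recycled pulsars that are younger than half their characteristic ages. Some of
the latter already have spin-down limits smaller than the values found here.

Assumption (A) describes the long-lived deformations that motivate the proposed
minimum ellipticity~\cite{Woan}. All three limits lie above $10^{-9}$ and are
consistent with that proposal, but for PSR\,J0613$-$0200 they leave only a
factor of two. For a superconducting core, the order-of-magnitude relation
$\varepsilon\sim10^{-8}(B/10^{12}\,{\rm G})$~\cite{Cutler,Woan} turns them into
limits of a few times $10^{11}$\,G on a misaligned internal field $B$.

Finally, the results make a testable prediction. Direct searches for
PSR\,J0437$-$4715 are within a factor of two of Eq.~(\ref{headline}). A signal
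found above that level would point to a deformation that has grown since
accretion ended, as in models where the spin-down itself strains the
crust~\cite{Morales}, unless the dipole has grown or the companion is younger
than measured. Conversely, a firm lower limit of 6\,Gyr on the companion's age
would reduce the ellipticity limit to $2.5\ee{-9}$.

\appendix

\section{Centrifugal flattening}\label{app:flat}

We estimate $\kappa$ from a slowly rotating Newtonian polytrope of index one,
with mass $M$ and static radius $R$~\cite{Chandra}. Let $\xi$ be $\pi/R$ times
the distance from the centre, $\rho_c=\pi M/(4R^3)$ and
$\rho_\Omega=\Omega^2/(2\pi G)$. To first order in $\Omega^2$, and at fixed
mass, the density is
\begin{equation}
\rho=\rho_cj_0(\xi)+\rho_\Omega\!\left[1-\frac{\pi^2}{3}j_0(\xi)
-\frac{5\pi^2}{6}j_2(\xi)P_2\right],
\end{equation}
where $j_l$ are spherical Bessel functions and $P_2$ is the Legendre polynomial
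in the cosine of the colatitude. The moment of inertia is proportional to the
integral of $\rho\,\xi^4(1-P_2)$ over $\xi$ and solid angle. The displacement of
the surface contributes only at second order, since $\rho$ vanishes there.
Using
\begin{equation}
\int_0^\pi\! j_0\xi^4{\rm d}\xi=\pi^3-6\pi,\quad
\int_0^\pi\! j_2\xi^4{\rm d}\xi=15\pi-\pi^3,
\end{equation}
and $\langle P_2^2\rangle=1/5$, we obtain
\begin{equation}
\frac{\delta I}{I}=\frac{3(15-\pi^2)}{5(\pi^2-6)}\frac{\Omega^2R^3}{GM}
=0.80\,\frac{\Omega^2R^3}{GM}.
\end{equation}
Since $J=I\Omega$, the fractional change in ${\rm d}J/{\rm d}\Omega$ is three
times this. For $M=1.4\,M_\odot$ it equals $(\Omega/2\pi\nu_f)^2$, with
$\nu_f=1.07$\,kHz for $R=12$\,km and $\nu_f=1.00$\,kHz for $R=12.5$\,km.
Dividing by the present value gives Eq.~(\ref{w}), with $\kappa$ slightly less
than $(\nu/\nu_f)^2$.

This estimate omits relativistic and higher-order rotational corrections. It
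motivates the choice in Eq.~(\ref{standard}) but does not prove it for every
equation of state, which is why Table~\ref{tab:robust} includes a doubled value
of $\kappa$.

\end{document}
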